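\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Concavity of Robin solutions on convex domains]{Concavity of Robin Solutions on Convex Domains: the Sharp Boundary Regularity}
\author{Claude}
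\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We prove that, on every bounded convex domain with Dini continuous curvature, the first Robin eigenfunction is strictly log-concave and the Robin torsion function is strictly $\frac12$-concave when the Robin parameter is large. Uniform convexity is not assumed. Conversely, for every modulus $\omega$ which is not Dini and every $n\ge2$, we construct a uniformly convex $C^{2,\omega}$ domain in $\R^n$ on which both functions have a nonconvex superlevel set for all positive Robin parameters. Hence the conjecture of Andrews, Clutterbuck and Hauer is false in general, and it holds for all convex $C^{2,\omega}$ domains if and only if $\omega$ is a Dini modulus. It was previously known for uniformly convex $C^{3,1}$ domains, by work of Ye and Zhang.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Robin problems; log-concavity; torsion function; Dini condition.

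\noindent\textbf{2020 MSC.} 35E10, 35B40, 35B65, 35J25.

\section{Introduction}

On a convex domain, the basic solutions of the Dirichlet problem for the Laplacian have convex superlevel sets. The square root of the torsion function is concave, by Makar-Limanov \cite{ML} in the plane and Kennington \cite{Ken} in all dimensions. The first eigenfunction is log-concave by Brascamp and Lieb \cite{BL}, and a sharp quantitative form of this fact is central in the proof of the fundamental gap conjecture by Andrews and Clutterbuck \cite{AC}. The general tools of the subject are the concavity maximum principle \cite{Kor,Ken} and the constant rank theorem \cite{CaF,KL}. Both need information near the boundary, which the Dirichlet condition supplies and the Robin condition does not.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with outer unit normal $\nu$. For $\alpha>0$, the Robin torsion function is defined by
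\begin{equation}\label{eq:T}
\begin{cases}
-\Delta u^{T,\alpha}=1&\text{in }\Omega,\\
\partial_\nu u^{T,\alpha}+\alpha u^{T,\alpha}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the first Robin eigenfunction is the positive solution, with unit $L^2$ norm, of
\begin{equation}\label{eq:E}
\begin{cases}
-\Delta u^{E,\alpha}=\lambda^\alpha u^{E,\alpha}&\text{in }\Omega,\\
\partial_\nu u^{E,\alpha}+\alpha u^{E,\alpha}=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
We write $u^{T,D}$, $u^{E,D}$ and $\lambda^D$ for their Dirichlet counterparts.

Andrews, Clutterbuck and Hauer \cite{ACH} found convex domains on which $u^{E,\alpha}$ has nonconvex superlevel sets for small $\alpha$. For the opposite range of the parameter they made the following conjecture.

\begin{conjecture}\label{conj}
If $\Omega$ is bounded and convex, then $u^{E,\alpha}$ is log-concave for every $\alpha$ above some threshold $\alpha_0(\Omega)$.
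\end{conjecture}

Crasta and Fragal\`a \cite{CF} confirmed it, together with the $\frac12$-concavity of $u^{T,\alpha}$, for uniformly convex domains of class $C^m$ with $\lfloor m-n/2\rfloor\ge4$. Ye and Zhang recently made the regularity assumption independent of the dimension.

\begin{theorem}[Ye and Zhang \cite{YZ}]\label{thm:YZ}
If $\Omega$ is bounded, uniformly convex and of class $C^{3,1}$, then for large $\alpha$ the function $u^{T,\alpha}$ is strictly $\frac12$-concave and $u^{E,\alpha}$ is strictly log-concave.
\end{theorem}

Shi, Sun and Zhang \cite{SSZ} then treated the $2$-Hessian operator on uniformly convex $C^{3,\gamma}$ domains, by means of a linear Schauder estimate which is uniform in $\alpha$. All three papers prove $C^2$ convergence to the Dirichlet solution, and conclude near the boundary from the positivity of the principal curvatures. They leave open the following questions, raised in \cite{CF}.

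\begin{problem}\label{prob}
Is uniform convexity necessary for these results? Is boundary regularity necessary, and if so, how much?
\end{problem}

We answer both questions and settle Conjecture~\ref{conj}. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0<\omega(1)$. It is a \emph{Dini modulus} if
\[
\int_0^1\frac{\omega(r)}{r}\,dr<\infty .
\]
A domain is of class $C^{2,\omega}$ if its boundary is locally the graph of a function whose Hessian has modulus of continuity $C\omega$. The $C^{2,\omega}$ bound of $\partial\Omega$, which includes the diameter, is defined in Section~\ref{sec:not}. The next two theorems apply in particular to all convex $C^{2,\gamma}$ domains, $\gamma>0$, including those with flat boundary pieces.

\begin{theorem}[Robin torsion]\label{thm:T}
Let $\omega$ be a Dini modulus and let $\Omega$ be a bounded convex domain of class $C^{2,\omega}$. There are $c,\alpha_0>0$, depending only on $n$, $\omega$ and the $C^{2,\omega}$ bound of $\partial\Omega$, such that
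\[
D^2\bigl(-\sqrt{u^{T,\alpha}}\bigr)\ge c\sqrt{u^{T,\alpha}}\,I\quad\text{in }\Omega,\qquad\text{for all }\alpha\ge\alpha_0 .
\]
\end{theorem}

\begin{theorem}[First Robin eigenfunction]\label{thm:E}
Let $\omega$ and $\Omega$ be as in Theorem~\ref{thm:T}, and let $\eps>0$. There is $\alpha_0>0$, depending only on $\eps$, $n$, $\omega$ and the $C^{2,\omega}$ bound of $\partial\Omega$, such that
\[
D^2\bigl(-\log u^{E,\alpha}\bigr)\ge\Bigl(\frac{\pi^2}{(\diam\Omega)^2}-\eps\Bigr)I\quad\text{in }\Omega,\qquad\text{for all }\alpha\ge\alpha_0 .
\]
\end{theorem}

The Dini condition cannot be weakened, even if one assumes uniform convexity and asks only for convex superlevel sets.

\begin{theorem}[Counterexamples]\label{thm:C}
Let $n\ge2$ and let $\omega$ be a modulus which is not Dini. There is a bounded uniformly convex domain $\Omega\subset\R^n$ of class $C^{2,\omega}$ such that, for every $\alpha>0$, each of $u^{T,\alpha}$ and $u^{E,\alpha}$ has a nonconvex superlevel set. Such domains exist arbitrarily close to the unit ball in $C^{2,\omega}$, and they are dense among bounded convex domains in the Hausdorff distance.
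\end{theorem}

Thus \emph{Conjecture~\ref{conj} holds for all convex domains of class $C^{2,\omega}$ if and only if $\omega$ is a Dini modulus}. Particular rough domains, such as boxes, do satisfy the conjecture, but they are exceptional. Moreover, even for smooth domains, the threshold cannot be bounded in terms of upper and lower curvature bounds.

\begin{corollary}\label{cor}
Let $n\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The bounded convex domains on which $u^{E,\alpha}$ is quasiconcave for at least one $\alpha>0$ form a meagre set for the Hausdorff distance.
\item For all $k>1$ and $\eps\in(0,1)$ there is a $C^\infty$ convex domain, with principal curvatures in $(1-\eps,1+\eps)$, on which $u^{E,\alpha}$ is not quasiconcave for any $\alpha\in[1/k,k]$.
\end{enumerate}
\end{corollary}

The first step towards Theorems~\ref{thm:T} and~\ref{thm:E} is a convergence result which needs no convexity.

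\begin{theorem}[Convergence rate]\label{thm:conv}
Let $\omega$ be a Dini modulus, let $\Omega$ be a bounded domain of class $C^{2,\omega}$, and let $(u,\phi)$ be $(u^{T,\alpha},u^{T,D})$ or $(u^{E,\alpha},u^{E,D})$. Then $\phi\in C^2(\overline\Omega)$. If $\sigma$ is a modulus with $|D^2\phi(x)-D^2\phi(y)|\le\sigma(|x-y|)$ in $\overline\Omega$, then for large $\alpha$
\[
\|u-\phi\|_{C^2(\overline\Omega)}\le C\bigl(\alpha^{-1}+\sigma(\alpha^{-1})\bigr).
\]
\end{theorem}

By Schauder theory for $\phi$, the rate is $\alpha^{-\gamma}$ on $C^{2,\gamma}$ domains, $0<\gamma<1$. On $C^{3,\gamma}$ domains we recover the rate $\alpha^{-1}$ of \cite{CF,YZ,SSZ}.

\subsection{Outline of the proofs}
In the half-space $\{x_n>0\}$, the operator $1-\alpha^{-1}\partial_n$ turns the Robin condition into the Dirichlet condition, and it is inverted by an exponential average in $x_n$. This device is classical; see \cite{BF}. We apply it at each boundary point of $\Omega$, with the direction $e_n$ frozen to be the inner normal at that point. The error
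\[
w:=\alpha(u-\phi)-\partial_nu
\]
has explicit boundary values. From them we show that, along the normal, $D^2u$ is an exponential average of $D^2\phi$ up to $O(\alpha^{-1})$. This gives Theorem~\ref{thm:conv}.

Without uniform convexity an error $O(\alpha^{-1})$ is too large, because $u$ itself has order $\alpha^{-1}$ on the boundary. The main point is that the error improves to $o(\alpha^{-1})$ in the tangential directions in which the curvature degenerates. We also show that, near the boundary, concavity reduces to a \emph{linear} inequality along the normal, so that it survives averaging. For $u^{E,D}$ the required inequality follows from \cite{AC}. For $u^{T,D}$ we prove it by a barrier argument.

The counterexamples come from the term $\nu\cdot Du$ in the boundary condition. Where the tangential gradient of $u$ is not zero, a non-Dini singularity of the curvature passes to $\partial_nu$ and makes $D^2u$ unbounded. We place such singularities at a dense set of points and directions, so that one of them is effective whatever the value of $\alpha$.

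Section~\ref{sec:conv} contains the convergence estimates. Theorems~\ref{thm:T} and~\ref{thm:E} are proved in Section~\ref{sec:conc}. Section~\ref{sec:counter} proves Theorem~\ref{thm:C} and Corollary~\ref{cor}.

\section{Convergence for the Robin Problems}\label{sec:conv}

\subsection{Notations}\label{sec:not}
Subscripts denote derivatives in constant directions, so that $f_{\xi\xi}=D^2f\,\xi\cdot\xi$. We write $x=(x',x_n)$, and $D_T$ is the tangential gradient on $\partial\Omega$. Orthonormal coordinates are \emph{adapted} to a boundary point if that point is the origin and $\nu(0)=-e_n$.

We call $\Lambda\ge1$ a \emph{$C^{2,\omega}$ bound} of $\partial\Omega$ if $\diam\Omega\le\Lambda$ and, in coordinates adapted to any boundary point, $\Omega\cap B_{1/\Lambda}=\{x_n>\rho(x')\}\cap B_{1/\Lambda}$ with
\[
|D^2\rho|\le\Lambda,\qquad |D^2\rho(x')-D^2\rho(y')|\le\Lambda\,\omega(|x'-y'|).
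\]
Let $S$ be $D^2\rho(0)$, extended by zeros to an $n\times n$ matrix. Since $\omega(r)/r$ is nonincreasing, we have $r\le C\omega(r)$ on $[0,\Lambda]$, and therefore
\begin{equation}\label{eq:nu}
|\nu(y)+e_n-Sy|\le C|y|\,\omega(|y|)\qquad\text{for }y\in\partial\Omega .
\end{equation}
The letter $\tau$ always denotes a unit tangent vector. If $f$ is $C^2$ up to the boundary near $0$ and vanishes on $\partial\Omega$ there, then
\begin{equation}\label{eq:tt}
f_{\tau\tau}(0)=-f_n(0)\,S\tau\cdot\tau\qquad\text{for }\tau\perp e_n .
\end{equation}
We fix $r_0=r_0(n,\Lambda)>0$ such that every boundary point is touched by an interior ball of radius $2r_0$.

In Sections~\ref{sec:conv} and~\ref{sec:conc}, $\omega$ is a Dini modulus, and we put $\omega^*(r)=\int_0^r\omega(s)s^{-1}ds\ge\omega(r)$. The pair $(u,\phi)$ is either of those in Theorem~\ref{thm:conv}. The positive constants $c,C$, and the meaning of ``$\alpha$ large'', depend only on $n$, $\omega$, $\Lambda$ and, for the eigenfunction, on a lower bound for the Dirichlet gap $g_D=\lambda_2^D-\lambda^D$. We call these quantities the \emph{data}. For convex domains $g_D\ge3\pi^2/\Lambda^2$ by \cite{AC}, so the last dependence disappears.

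We use the boundary Schauder estimate in the Dini class; see \cite{Bur,Wang,DEK}. The dependence on $r$ in the following statement is obtained by scaling.

\begin{lemma}\label{lem:schauder}
There is a modulus $\sigma_0$, depending only on $n,\omega,\Lambda$, with the following property. Let $0\in\partial\Omega$ and $0<r\le\Lambda$. Suppose that $v$ is continuous on $\overline{\Omega\cap B_r}$, vanishes on $\partial\Omega\cap B_r$, and solves $\Delta v=f\in C^{1/2}$ in $\Omega\cap B_r$. Put
$N=r^{-2}\sup|v|+\sup|f|+r^{1/2}[f]_{C^{1/2}}$.
Then $v$ is of class $C^2$ on $\overline{\Omega\cap B_{r/2}}$, and on this set
\[
r^{-1}|Dv|+|D^2v|\le CN,\qquad |D^2v(x)-D^2v(y)|\le N\sigma_0(|x-y|/r).
\]
\end{lemma}

In particular $\|\phi\|_{C^2(\overline\Omega)}\le C$, and $D^2\phi$ has a modulus of continuity depending only on the data. The Harnack inequality and the Hopf lemma give
\begin{equation}\label{eq:hopf}
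c\dist(x,\partial\Omega)\le\phi(x)\le C\dist(x,\partial\Omega),\qquad c\le-\partial_\nu\phi\le C .
\end{equation}

For fixed $\alpha$ we need two qualitative facts. On any bounded $C^{1,1}$ domain, the solutions of \eqref{eq:T} and \eqref{eq:E} lie in $W^{2,p}$ for all $p<\infty$ \cite[Section~2.4]{Gri}, hence in $C^{1,1/2}(\overline\Omega)$. Next, by Dong and Li \cite[Theorem~1.3]{DL}, a $W^{2,2}$ solution of $\Delta u=f$ with an oblique condition $\beta\cdot Du+\beta_0u=0$ belongs to $C^2(\overline\Omega)$ if $f$ is Dini continuous and $\partial\Omega,\beta,\beta_0$ are of class $C^{1,\mathrm{Dini}}$. Thus $u\in C^2(\overline\Omega)$ when $\omega$ is Dini.

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} estimate}
The following bounds are essentially contained in \cite{CF,YZ}. We give a short proof under our assumptions.

\begin{lemma}\label{lem:c0}
For $\alpha$ large, $\|u-\phi\|_{L^\infty(\Omega)}\le C\alpha^{-1}$ and $0\le\lambda^D-\lambda^\alpha\le C\alpha^{-1}$.
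\end{lemma}

\begin{proof}
In the torsion case, $v=u-\phi$ is harmonic and $\partial_\nu v+\alpha v=-\partial_\nu\phi$. Evaluating this at boundary extrema of $v$ gives $0\le v\le C\alpha^{-1}$.

Now let $u=u^{E,\alpha}$. Since $\lambda^\alpha\le\lambda^D\le C$, the same maximum principle yields
\begin{equation}\label{eq:comp}
u\le\lambda^D\|u\|_\infty u^{T,\alpha}\le C\|u\|_\infty\bigl(\dist(\cdot,\partial\Omega)+\alpha^{-1}\bigr).
\end{equation}
For $\alpha$ large, the maximum of $u$ is therefore attained at distance at least $c$ from $\partial\Omega$. By the interior gradient estimate, $u\ge\frac12\|u\|_\infty$ on a ball of fixed radius about that point. Hence $c\le\|u\|_\infty\le C$ and $\int_\Omega u\phi\ge c$, and \eqref{eq:comp} gives $u\le C\alpha^{-1}$ on $\partial\Omega$. The eigenvalue estimate follows from Green's identity
\[
(\lambda^D-\lambda^\alpha)\int_\Omega u\phi=-\int_{\partial\Omega}u\,\partial_\nu\phi .
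\]
Let $h$ be the harmonic extension of $u|_{\partial\Omega}$, so that $0\le h\le C\alpha^{-1}$. Write $u=h+a\phi+v$ with $v\in H_0^1(\Omega)$ orthogonal to $\phi$ in $L^2$. Then
\[
-\Delta v-\lambda^Dv=(\lambda^\alpha-\lambda^D)u+\lambda^Dh=O(\alpha^{-1}).
\]
The spectral theorem gives $\|v\|_{L^2}\le Cg_D^{-1}\alpha^{-1}$, and then $\|v\|_\infty\le C\alpha^{-1}$ by \cite[Theorem~8.15]{GT}. As $u$ and $\phi$ are positive with unit $L^2$ norm, $a=1+O(\alpha^{-1})$.
\end{proof}

\subsection{The second order derivative estimate}
We work in coordinates adapted to an arbitrary boundary point, and estimate second derivatives only on the normal through it.

\begin{lemma}\label{lem:ray}
Let $h\in C(\overline\Omega)$ be harmonic, with $|h(y)|\le\eta(|y|)$ on $\partial\Omega$, where $\eta$ is nondecreasing on $[0,\infty)$. Then
\[
|D^2h(te_n)|\le C\int_t^\infty\frac{\eta(r)}{r^3}\,dr\qquad\text{for }0<t\le2r_0 .
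\]
\end{lemma}

\begin{proof}
Take a continuous partition of unity $(\chi_k)_{k\ge0}$ on $\R^n$, with $\chi_0$ supported in $\{|y|\le4t\}$ and $\chi_k$ supported in $\{2^kt\le|y|\le2^{k+2}t\}$ for $k\ge1$. Let $h^k$ be the harmonic extension of $\chi_kh|_{\partial\Omega}$. Then $h=\sum h^k$ is a finite sum, and $|h^k|\le\eta(2^{k+2}t)$. We have
\[
|D^2h^k(te_n)|\le C(2^kt)^{-2}\eta(2^{k+2}t)\le C\int_{2^{k+2}t}^{2^{k+3}t}\frac{\eta(r)}{r^3}\,dr .
\]
For $k=0$ the first inequality is the interior estimate in $B_t(te_n)\subset\Omega$. For $k\ge1$ it is Lemma~\ref{lem:schauder} with $r=2^kt$. Now sum over $k$.
\end{proof}

For $0<d\le r_0$ define the average
\[
\E[F]:=\int_0^{r_0}\alpha e^{-\alpha t}F\bigl((d+t)e_n\bigr)\,dt ,
\]
and let $w:=\alpha(u-\phi)-u_n$. Then $u-\alpha^{-1}u_n=\phi+\alpha^{-1}w$ in $\Omega$. Differentiating twice, we find
\[
-\frac{d}{dt}\Bigl[e^{-\alpha t}D^2u\bigl((d+t)e_n\bigr)\Bigr]=\alpha e^{-\alpha t}\bigl(D^2\phi+\alpha^{-1}D^2w\bigr)\bigl((d+t)e_n\bigr),
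\]
and so
\begin{equation}\label{eq:rep}
D^2u(de_n)=\E[D^2\phi]+\alpha^{-1}\E[D^2w]+e^{-\alpha r_0}D^2u\bigl((d+r_0)e_n\bigr).
\end{equation}

On $\partial\Omega$ put $g:=\alpha u=-\nu\cdot Du$ and $V:=D_Tu=Du+g\nu$. Let
\[
M:=1+\|u\|_{C^2(\overline\Omega)},\qquad \ell:=\text{the Lipschitz constant of }V\colon\partial\Omega\to\R^n .
\]
At this stage we know only that $M$ is finite. Since $V=\alpha^{-1}D_Tg$, we have
\begin{equation}\label{eq:gV}
\|g\|_{C^1(\partial\Omega)}\le CM,\qquad\ell\le CM,\qquad|V|\le CM\alpha^{-1}.
\end{equation}

\begin{lemma}\label{lem:w}
For $\alpha$ large, $w=w^1+w^2$, where the following hold for $0<t\le2r_0$, $0<d\le r_0$, $0<\varrho\le r_0$ and $\tau\perp e_n$:
\begin{align}
|D^2w^1(te_n)|&\le CM,\label{eq:w1}\\
|w^1_{\tau\tau}(te_n)|&\le CM\omega^*(2\varrho)+C_\varrho M\bigl(|S\tau|+\sigma_0(t)\bigr),\label{eq:w1t}\\
\E\bigl[|D^2w^2|\bigr]&\le CM\eps_\alpha+C\sqrt{\ell M}.\label{eq:w2}
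\end{align}
Here $C_\varrho$ depends on $\varrho$ and the data, while $\eps_\alpha\le C$ depends only on $\alpha,\omega,\Lambda$ and tends to $0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the decomposition.}
In the torsion case $\Delta w=0$. In the eigenfunction case
\[
-\Delta w=\lambda^\alpha w+\alpha(\lambda^\alpha-\lambda^D)\phi .
\]
By Lemma~\ref{lem:c0}, $|w|+|\Delta w|\le CM$. The boundary values $g-u_n$ of $w$ have Lipschitz constant at most $CM$. Comparison with the square root of an exterior sphere barrier, followed by interior gradient estimates, gives $\|w\|_{C^{1/2}(\overline\Omega)}\le CM$. Hence
\begin{equation}\label{eq:Lw}
\|\Delta w\|_{C^{1/2}(\overline\Omega)}\le CM .
\end{equation}

On $\partial\Omega$ we have $u_n=e_n\cdot(V-g\nu)$. Since $\nu\cdot V=0$ and $|\nu+e_n|^2=2+2\nu\cdot e_n$, this gives the key identity
\begin{equation}\label{eq:key}
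w=\tfrac12g\,|\nu+e_n|^2-(\nu+e_n)\cdot V\qquad\text{on }\partial\Omega .
\end{equation}
Let $P(x)=\frac12g(0)|Sx|^2-Sx\cdot V(0)$. By \eqref{eq:key}, $w=P+R^1+R^2$ on $\partial\Omega$, where
\begin{align*}
R^1(y)&=\tfrac12g(y)|\nu(y)+e_n|^2-\tfrac12g(0)|Sy|^2,\\
R^2(y)&=-\bigl(\nu(y)+e_n-Sy\bigr)\cdot V(y)-Sy\cdot\bigl(V(y)-V(0)\bigr).
\end{align*}
By \eqref{eq:gV}, $|V(y)-V(0)|\le\min\{\ell|y|,CM\alpha^{-1}\}\le C(\ell M|y|/\alpha)^{1/2}$. Together with \eqref{eq:nu} and \eqref{eq:gV}, this yields
\begin{equation}\label{eq:R}
\begin{aligned}
|R^1(y)|&\le CM|y|^2\omega(|y|),\\
|R^2(y)|&\le CM\alpha^{-1}|y|\,\omega(|y|)+C(\ell M/\alpha)^{1/2}|y|^{3/2}.
\end{aligned}
\end{equation}
Let $h$ and $w^2$ be the harmonic extensions of $R^1$ and $R^2$, and write
\[
w^1:=w-w^2=P+h+v .
\]
Then $v=0$ on $\partial\Omega$, and $\|\Delta v\|_{C^{1/2}}\le CM$ by \eqref{eq:Lw}. In particular $|v|\le CM$.

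\textbf{Step 2: the estimates for $w^1$.}
For $b>0$ and $\bar r=\min\{r,b\}$ we have
\begin{equation}\label{eq:int}
\int_0^\infty\frac{\bar r^2\omega(\bar r)}{r^3}\,dr=\omega^*(b)+\frac{\omega(b)}2\le2\omega^*(b).
\end{equation}
Taking $b=\Lambda$, Lemma~\ref{lem:ray} gives $|D^2h(te_n)|\le CM$. Lemma~\ref{lem:schauder} gives the same bound for $v$, and $|D^2P|\le CM$. This proves \eqref{eq:w1}.

For $t\ge\varrho/2$, \eqref{eq:w1t} follows from \eqref{eq:w1}, so let $t<\varrho/2$. Take a cutoff $0\le\chi\le1$ equal to $1$ on $B_\varrho$ and supported in $B_{2\varrho}$. Split $h=h'+h''$ into the harmonic extensions of $\chi R^1$ and $(1-\chi)R^1$. Lemma~\ref{lem:ray} and \eqref{eq:int} with $b=2\varrho$ give
\[
|D^2h'(te_n)|\le CM\omega^*(2\varrho).
\]
The function $f=h''+v$ vanishes on $\partial\Omega\cap B_\varrho$. By Lemma~\ref{lem:schauder} and \eqref{eq:tt},
\[
|f_{\tau\tau}(te_n)|\le|f_n(0)|\,|S\tau|+C_\varrho M\sigma_0(t)\le C_\varrho M\bigl(|S\tau|+\sigma_0(t)\bigr).
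\]
Finally $P_{\tau\tau}=g(0)|S\tau|^2$. Adding the three terms proves \eqref{eq:w1t}.

\textbf{Step 3: the estimate for $w^2$.}
Let $\bar r=\min\{r,\Lambda\}$. By \eqref{eq:R}, Lemma~\ref{lem:ray} applies to $w^2$ with
\[
\eta(r)=CM\alpha^{-1}\bar r\,\omega(\bar r)+C(\ell M/\alpha)^{1/2}r^{3/2}.
\]
By Fubini's theorem and $1-e^{-\alpha r}\le\min\{1,\alpha r\}$,
\[
\E\bigl[|D^2w^2|\bigr]\le C\int_0^\infty\frac{\eta(r)}{r^3}\min\{1,\alpha r\}\,dr
\le CM\eps_\alpha+C\sqrt{\ell M}\int_0^\infty\frac{\min\{1,s\}}{s^{3/2}}\,ds,
\]
where
\[
\eps_\alpha:=\int_0^\infty\frac{\bar r\,\omega(\bar r)}{r^2}\min\Bigl\{1,\frac1{\alpha r}\Bigr\}\,dr .
\]
Since $\omega$ is Dini, $\eps_\alpha$ is bounded and tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
By \eqref{eq:rep}, \eqref{eq:w1}, \eqref{eq:w2} and $\ell\le CM$,
\[
\bigl|D^2u(de_n)-\E[D^2\phi]\bigr|\le CM\alpha^{-1}.
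\]
Jensen's inequality gives $\int_0^\infty\alpha e^{-\alpha t}\sigma(t)\,dt\le\sigma(\alpha^{-1})$, so
\[
\bigl|\E[D^2\phi]-D^2\phi(de_n)\bigr|\le\sigma(\alpha^{-1})+Ce^{-\alpha r_0}.
\]
Every point of $\Omega$ within distance $r_0$ of $\partial\Omega$ has the form $de_n$ in suitable adapted coordinates. At all other points, Lemma~\ref{lem:c0} and interior estimates give $|D^2(u-\phi)|\le C\alpha^{-1}$. Using Lemma~\ref{lem:c0} again, and interpolation for the gradient, we obtain
\[
\|u-\phi\|_{C^2(\overline\Omega)}\le CM\alpha^{-1}+C\sigma(\alpha^{-1}).
\]
Choosing first a modulus $\sigma$ which depends only on the data, we get $M\le C+CM\alpha^{-1}$. Hence $M\le C$ for $\alpha$ large, and the theorem follows.
\end{proof}

\subsection{The estimate in flat directions}
Inserting Theorem~\ref{thm:conv} back into Lemma~\ref{lem:w} gives the improvement which replaces uniform convexity. From now on,
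\[
\delta:=d+\alpha^{-1}.
\]

\begin{lemma}\label{lem:flat}
For every $\eps>0$ there is $\kappa>0$, depending only on $\eps$ and the data, such that
\[
\bigl|u_{\tau\tau}(de_n)-\E[\phi_{\tau\tau}]\bigr|\le\eps\alpha^{-1}
\]
whenever $\tau\perp e_n$, $|S\tau|\le\kappa$ and $\delta\le\kappa$.
\end{lemma}

\begin{proof}
We now have $M\le C$. Since $V=D_T(u-\phi)$, Theorem~\ref{thm:conv} also gives $\ell\le C\|u-\phi\|_{C^2(\overline\Omega)}\to0$ as $\alpha\to\infty$, at a rate depending only on the data. By \eqref{eq:rep}, \eqref{eq:w1t}, \eqref{eq:w2} and Jensen's inequality,
\[
\alpha\bigl|u_{\tau\tau}(de_n)-\E[\phi_{\tau\tau}]\bigr|
\le C\omega^*(2\varrho)+C_\varrho\bigl(|S\tau|+\sigma_0(\delta)\bigr)+C\bigl(\eps_\alpha+\sqrt\ell+\alpha e^{-\alpha r_0}\bigr).
\]
Choose $\varrho$ so that the first term is at most $\eps/2$, and then take $\kappa$ small.
\end{proof}

\section{From Normal Averages to Concavity}\label{sec:conc}

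In this section $\Omega$ is convex. Let $\theta=\frac12$ in the torsion case and $\theta=1$ in the eigenfunction case. For a positive function $f$ set
\[
Q_f(\xi):=-\frac{f_{\xi\xi}}f+\theta\,\frac{f_\xi^2}{f^2}.
\]
Then $(-\sqrt f)_{\xi\xi}=\frac12\sqrt f\,Q_f(\xi)$ if $\theta=\frac12$, and $(-\log f)_{\xi\xi}=Q_f(\xi)$ if $\theta=1$.

\subsection{The Dirichlet solutions}
For $\phi=u^{E,D}$, Andrews and Clutterbuck \cite[Theorem~1.5]{AC} proved that
\[
\bigl(D\log\phi(y)-D\log\phi(x)\bigr)\cdot\frac{y-x}{|y-x|}\le-\frac{2\pi}{\diam\Omega}\tan\frac{\pi|y-x|}{2\diam\Omega}
\]
for distinct $x,y\in\Omega$. By approximation, this holds on every bounded convex domain. Letting $y\to x$ gives
\begin{equation}\label{eq:AC}
Q_\phi(\xi)\ge\frac{\pi^2}{(\diam\Omega)^2}|\xi|^2\qquad\text{in }\Omega .
\end{equation}
We need a similar bound for the torsion function, uniformly up to the boundary. The vector field in Step~3 below is an infinitesimal form of the variations used in concavity maximum principles such as \cite{Ken}.

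\begin{lemma}\label{lem:dir}
For $\phi=u^{T,D}$ we have $Q_\phi(\xi)\ge c|\xi|^2$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\mu(x)$ be the least eigenvalue of
\[
A:=-D^2\phi+\frac{D\phi\otimes D\phi}{2\phi}.
\]
Since $\sqrt\phi$ is concave \cite{ML,Ken}, $\mu\ge0$. We must show that $\mu\ge c\phi$.

\textbf{Step 1: a ball on which $\mu\ge c$.}
Let $y_0\in\partial\Omega$ be farthest from a given point of $\Omega$. The principal curvatures at $y_0$ are at least $1/\Lambda$. By \eqref{eq:tt} and \eqref{eq:hopf}, there is $L\le C$ such that $-D^2\phi+L\,D\phi\otimes D\phi\ge cI$ at $y_0$. With a smaller $c$, this persists in a neighbourhood of $y_0$ of fixed size, in which we may also assume $2L\phi\le1$. Hence $\mu\ge c$ on a closed ball $\overline{B_r(x_*)}\subset\Omega$ with $r\ge c$. Translate so that $x_*=0$.

\textbf{Step 2: the barrier.}
Let $k=e^{-K|x|^2}$ and $h=k\phi$. We claim that, for a suitable $K\le C$ and all unit vectors $\xi$,
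\begin{equation}\label{eq:bar}
\Delta h+\frac{2\phi_\xi h_\xi}{\phi}\ge k\qquad\text{in }\Omega\setminus B_r .
\end{equation}
Indeed,
\begin{align*}
\Delta h&=k\bigl[-1-4K\,x\cdot D\phi+(4K^2|x|^2-2nK)\phi\bigr],\\
\frac{2\phi_\xi h_\xi}\phi&=k\Bigl[\frac{2\phi_\xi^2}\phi-4K\phi_\xi\,x\cdot\xi\Bigr]\ge-2K^2|x|^2k\phi .
\end{align*}
So the left side of \eqref{eq:bar} is at least $k[-1-4K\,x\cdot D\phi+2K(Kr^2-n)\phi]$. By convexity $x\cdot\nu\ge r$ on $\partial\Omega$. Thus $-x\cdot D\phi\ge c$ in a boundary strip of fixed width. Outside this strip, $\phi\ge c$ and $|x\cdot D\phi|\le C$. This proves \eqref{eq:bar} for $K$ large.

\textbf{Step 3: comparison.}
Fix $\eps>0$, depending only on the data, such that $\eps\phi\le1$ in $\Omega$ and $\eps h\le\mu$ on $\overline{B_r}$. Suppose that $\inf_\Omega(\mu-\eps h)=-a<0$. Since $\mu\ge0$ and $h=0$ on $\partial\Omega$, the infimum is attained at some $x_0\in\Omega\setminus\overline{B_r}$. Let $\xi$ be a unit eigenvector of $A(x_0)$ for $\mu(x_0)$, and put
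\[
b=-\frac{\phi_\xi(x_0)}{2\phi(x_0)},\qquad X(x)=\xi-b(x-x_0).
\]
Then $AX\cdot X=-H+G^2/(2\phi)$, where
\[
H=D^2\phi\,X\cdot X+2b\,X\cdot D\phi+2b^2\phi,\qquad G=X\cdot D\phi+2b\phi .
\]
From $\Delta\phi=-1$ we get $\Delta H=-2b^2+4b^2-2b^2=0$. At $x_0$ we have $G=0$ and $DG=D^2\phi\,\xi+bD\phi=-A\xi=-\mu\xi$. Therefore $\Delta(AX\cdot X)=\mu^2/\phi$ at $x_0$.

The function $AX\cdot X-(\eps h-a)|X|^2$ is nonnegative in $\Omega$ and vanishes at $x_0$. Its Laplacian at $x_0$ is thus nonnegative, and \eqref{eq:bar} gives
\[
\frac{\mu^2}\phi\ge\eps(\Delta h-4bh_\xi)+2nb^2\mu\ge\eps k\qquad\text{at }x_0 .
\]
But $0\le\mu<\eps k\phi$ at $x_0$, so $\mu^2/\phi<\eps^2k^2\phi\le\eps k$, a contradiction. Hence $\mu\ge\eps k\phi\ge c\phi$.
\end{proof}

\subsection{The Robin solutions}
We now show that a lower bound for $Q_\phi$ passes to $Q_u$ with an arbitrarily small loss. The scale $\delta=d+\alpha^{-1}$ also appears in the boundary analysis of \cite{SSZ} for uniformly convex domains.

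\begin{lemma}[Concavity near the boundary]\label{lem:bdry}
Suppose that $Q_\phi(\xi)\ge m|\xi|^2$ in $\Omega$ for all $\xi$, with $m\ge0$. For every $\eps>0$ there is $\delta_0>0$, depending only on $\eps$ and the data, such that
\[
Q_u(\xi)\ge(m-\eps)|\xi|^2\qquad\text{for all }\xi\in\R^n
\]
at every $x\in\Omega$ with $\dist(x,\partial\Omega)+\alpha^{-1}\le\delta_0$.
\end{lemma}

\begin{proof}
Evaluating $Q_\phi$ at distance $r_0$ from the boundary shows that $m\le C$. Take adapted coordinates with $x=de_n$, and fix $\tau\perp e_n$. Below, $o(1)$ denotes quantities which tend to $0$ with $\delta$, at a rate depending only on the data. Put
\[
q=\phi_n(0),\qquad p=\phi_{n\tau}(0)/q,
\]
so that $c\le q\le C$ and $|p|\le C$.

\textbf{Step 1: reduction to a linear inequality.}
By Theorem~\ref{thm:conv}, $u_n=q+o(1)$, $u_{n\tau}=qp+o(1)$ and $|u_{nn}|\le C$ on the segment from $0$ to $x$. The boundary condition and its tangential derivative give
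\[
\alpha u(0)=u_n(0)=q+o(1),\qquad
\alpha u_\tau(0)=u_{n\tau}(0)-S\tau\cdot Du(0)=qp+o(1),
\]
because $S\tau\cdot D\phi(0)=0$. Integrating along the segment, we get
\begin{equation}\label{eq:exp}
u(x)=q\delta\,(1+o(1)),\qquad u_\tau(x)=q\delta\,(p+o(1)).
\end{equation}
Consequently, at $x$ and for all $s\in\R$,
\begin{equation}\label{eq:Q}
\begin{aligned}
Q_u(\tau+s\delta e_n)&=-\frac{u_{\tau\tau}}u-2sp+\theta(p+s)^2+o(1)(1+s^2)\\
&=-\frac{u_{\tau\tau}}u+\Gamma+\theta(s-s_*)^2+o(1)(1+s^2),
\end{aligned}
\end{equation}
where $s_*=(\theta^{-1}-1)p$ and $\Gamma=(2-\theta^{-1})p^2$.

The same computation applies to $\phi$ at $re_n$, with $r$ in place of $\delta$. Taking $s=s_*$ and using the hypothesis, we obtain
\begin{equation}\label{eq:lin}
-\phi_{\tau\tau}(re_n)\ge(m-\Gamma)\,qr-r\beta(r),\qquad0<r\le2r_0 .
\end{equation}
Here $\beta$ is a bounded nondecreasing function on $(0,\infty)$, depending only on the data, with $\beta(0+)=0$. For $r$ away from $0$, \eqref{eq:lin} follows from $|D^2\phi|\le C$.

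\textbf{Step 2: averaging.}
We have $\int_0^{r_0}\alpha e^{-\alpha t}(d+t)\,dt=\delta(1+o(1))$. Since $d+t\le\delta(1+\alpha t)$, also
\[
\int_0^{r_0}\alpha e^{-\alpha t}(d+t)\beta(d+t)\,dt\le\delta\int_0^\infty e^{-s}(1+s)\beta\bigl(\delta(1+s)\bigr)\,ds=o(1)\,\delta .
\]
Thus \eqref{eq:lin} gives
\begin{equation}\label{eq:avg}
-\E[\phi_{\tau\tau}]\ge\bigl(m-\Gamma-o(1)\bigr)q\delta .
\end{equation}
Let $\kappa$ be given by Lemma~\ref{lem:flat}. We claim that, for $\delta$ small,
\begin{equation}\label{eq:claim}
-\frac{u_{\tau\tau}(x)}{u(x)}\ge m-\Gamma-C\eps .
\end{equation}

\emph{Case 1: $|S\tau|\le\kappa$.} Then \eqref{eq:claim} follows from Lemma~\ref{lem:flat}, \eqref{eq:avg} and \eqref{eq:exp}, since $\alpha^{-1}\le\delta$.

\emph{Case 2: $|S\tau|>\kappa$.} By convexity $0\le S\le\Lambda I$, so $S\tau\cdot\tau\ge\kappa^2/\Lambda$. By Theorem~\ref{thm:conv} and \eqref{eq:tt},
\[
-u_{\tau\tau}(x)=q\,S\tau\cdot\tau+o(1)\ge c\kappa^2
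\]
for $\delta$ small. The left side of \eqref{eq:claim} is then at least $c\kappa^2/\delta$, and \eqref{eq:claim} holds after decreasing $\delta$.

\textbf{Step 3: conclusion.}
Let $\xi=\tau+s\delta e_n$, so that $|\xi|^2=1+s^2\delta^2$. Since $1+s^2\le C(1+(s-s_*)^2)$, \eqref{eq:Q} and \eqref{eq:claim} give, for $\delta$ small,
\[
Q_u(\xi)-m|\xi|^2\ge-C\eps-o(1)+\bigl(\theta-o(1)\bigr)(s-s_*)^2\ge-2C\eps|\xi|^2 .
\]
As $\tau$ and $s$ vary, the multiples of these vectors $\xi$ are dense in $\R^n$. Renaming $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:T} and~\ref{thm:E}]
For the eigenfunction, take $m=\pi^2/(\diam\Omega)^2$, as allowed by \eqref{eq:AC}. For the torsion function, let $m>0$ be the constant of Lemma~\ref{lem:dir} and take $\eps=m/2$. If $\alpha\ge2/\delta_0$, Lemma~\ref{lem:bdry} gives $Q_u(\xi)\ge(m-\eps)|\xi|^2$ within distance $\delta_0/2$ of the boundary. In the rest of $\Omega$ we have $\phi\ge c\delta_0$, and the same inequality holds for large $\alpha$ by Theorem~\ref{thm:conv}. All thresholds depend only on $\eps$, $n$, $\omega$ and $\Lambda$.
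\end{proof}

\section{Failure of Concavity without the Dini Condition}\label{sec:counter}

In this section $\omega$ is a modulus which is not Dini. Constants may now depend on the domain, on the boundary point and on $\alpha$. Define
\[
\Psi(s)=\int_0^{\min\{|s|,1\}}\omega(r)\,dr,\qquad\psi(s)=\int_0^s\Psi(r)\,dr .
\]
The function $\Psi$ is even, bounded and Lipschitz. On $(-1,1)$, the function $\psi''(s)=\operatorname{sgn}(s)\,\omega(|s|)$ has modulus of continuity $2\omega$. It is locally Lipschitz on $(-1,1)\setminus\{0\}$, because $\omega$ is concave.

\subsection{Construction of the domain}
Let $y\in\partial\Omega$ and let $\tau$ be a unit tangent vector at $y$. We call $(y,\tau)$ a \emph{singular pair} if, in coordinates adapted to $y$ with $e_1=\tau$,
\begin{equation}\label{eq:sing}
\nu(x)=-e_n+Lx+b\,\Psi(x_1)e_1+O(|x|^2)\qquad\text{on }\partial\Omega,
\end{equation}
for some matrix $L$ and some $b>0$.

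\begin{lemma}\label{lem:domain}
Let $\Phi_0\in C^\infty(\R^n)$ satisfy $\Phi_0(0)<0$ and $D^2\Phi_0\ge2c_0I$ with $c_0>0$. For every small $\eps>0$ there is $\Phi$ with $\|\Phi-\Phi_0\|_{C^{2,\omega}(\R^n)}\le\eps$ such that $\Omega=\{\Phi<0\}$ is a bounded uniformly convex $C^{2,\omega}$ domain, and singular pairs are dense in the unit tangent bundle of $\partial\Omega$.
\end{lemma}

\begin{proof}
For $\eps$ small, every $F$ with $\|F-\Phi_0\|_{C^{2,\omega}}\le\eps$ satisfies $F(0)<0$ and $D^2F\ge c_0I$. Then $\{F<0\}$ is a bounded uniformly convex $C^{2,\omega}$ domain containing $0$.

Fix a dense sequence $(a_j,\zeta_j)_{j\ge1}$ in $\Sph\times\Sph$. We define $y_j$, $\tau_j$ and $\Phi_j$ by induction. A hyperplane meets the strictly convex hypersurface $\{\Phi_{j-1}=0\}$ in a nowhere dense set. We can therefore choose $y_j$ on this hypersurface with
\[
\Bigl|\frac{y_j}{|y_j|}-a_j\Bigr|<\frac1j,\qquad(y_j-y_k)\cdot\tau_k\ne0\quad\text{for all }k<j .
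\]
Let $\tau_j$ maximize $\tau\cdot\zeta_j$ among the unit tangent vectors to this hypersurface at $y_j$. Take $\chi_j\in C_c^\infty(B_1(y_j))$ equal to $1$ near $y_j$ and to $0$ near $y_1,\dots,y_{j-1}$, and set
\[
\Phi_j=\Phi_{j-1}+f_j,\qquad f_j(x)=\eps_j\chi_j(x)\,\psi\bigl((x-y_j)\cdot\tau_j\bigr).
\]
Here $\eps_j>0$ is so small that
\begin{equation}\label{eq:small}
\|f_j\|_{C^{2,\omega}}\le2^{-j}\eps,\qquad|Df_j(x)|\le2^{-j}|x-y_k|^2\quad\text{for all }x\in\R^n,\ k<j .
\end{equation}
Let $\Phi=\Phi_0+\sum_jf_j$.

For $k\ge j$, both $f_k$ and $Df_k$ vanish at $y_j$. Hence $y_j\in\partial\Omega$, and $\tau_j$ is tangent to $\partial\Omega$ there. By the choice of $y_j$, the Hessian of $\Phi_{j-1}$ is Lipschitz near $y_j$. In coordinates adapted to $y_j$ with $e_1=\tau_j$, \eqref{eq:small} therefore gives
\[
D\Phi(x)=-ae_n+D^2\Phi_{j-1}(0)\,x+\eps_j\Psi(x_1)e_1+O(|x|^2),\qquad a>0 .
\]
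Since $\nu=D\Phi/|D\Phi|$ and $\Psi(x_1)=O(|x|)$, we obtain \eqref{eq:sing} with $b=\eps_j/a$. So every $(y_j,\tau_j)$ is a singular pair.

Return to the original coordinates, and let $(y,\tau)$ be any unit tangent pair of $\partial\Omega$. Along a subsequence, $(a_j,\zeta_j)\to(y/|y|,\tau)$. Radial projection is a homeomorphism from $\partial\Omega$ to $\Sph$, so $y_j\to y$. By the continuity of the tangent spaces, $\tau_j\to\tau$.
\end{proof}

\subsection{Blow-up of the second order derivatives}
Put
\[
J(t):=\frac2\pi\int_0^1\frac{s\,\omega(s)}{s^2+t^2}\,ds .
\]
Since $\omega$ is not Dini, $J(t)\to+\infty$ as $t\downarrow0$, by monotone convergence.

\begin{lemma}\label{lem:blow}
Let $\Omega$ be a bounded convex $C^2$ domain, in adapted coordinates. Let $z\in C(\overline\Omega)\cap C^2(\Omega)$ have bounded Laplacian, and suppose that
\[
z(x)=l(x)+a\Psi(x_1)+O(|x|^{3/2})\qquad\text{on }\partial\Omega,
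\]
with $l$ affine and $a\in\R$. Then $Dz(te_n)=aJ(t)e_n+O(1)$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
By convexity $\Omega\subset\{x_n>0\}$. In this half-space consider the harmonic function
\[
H(x)=\frac1\pi\int_\R\frac{x_n\Psi(s)}{(x_1-s)^2+x_n^2}\,ds .
\]
As $\Psi$ is even, $H_1(te_n)=0$. Using $\partial_t\frac t{s^2+t^2}=-\partial_s\frac s{s^2+t^2}$ and integrating by parts, we find $DH(te_n)=J(t)e_n$. Since $\Psi$ is globally $\frac34$-H\"older continuous, $|H(x)-\Psi(x_1)|\le Cx_n^{3/4}$. On $\partial\Omega$ we have $x_n\le C|x|^2$. Hence $R:=z-l-aH$ has bounded Laplacian and satisfies $|R|\le C|x|^{3/2}$ on $\partial\Omega$.

Consider the barrier
\[
W(x)=-\sum_{j=1}^{n-1}\operatorname{Re}\,(x_n+\mathrm ix_j)^{3/2}+Kx_n-x_n^2 .
\]
The first term is harmonic for $x_n>0$, is locally Lipschitz on $\{x_n\ge0\}$, and equals $2^{-1/2}\sum_{j<n}|x_j|^{3/2}$ on $\{x_n=0\}$. For $K$ large we thus have $c|x|^{3/2}\le W\le C|x|$ on $\overline\Omega$, and $\Delta W=-2$. The maximum principle gives $|R|\le CW\le C|x|$ in $\Omega$. For small $t$, the interior gradient estimate in $B_t(te_n)\subset\Omega$ now yields $|DR(te_n)|\le C$.
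\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\Omega$ be given by Lemma~\ref{lem:domain}. Fix $\alpha>0$, and let $u$ be $u^{T,\alpha}$ or $u^{E,\alpha}$. As recalled in Section~\ref{sec:not}, $u\in C^{1,1/2}(\overline\Omega)$. Each first derivative of $u$ is therefore continuous on $\overline\Omega$ and has bounded Laplacian. The Hopf lemma and the boundary condition give $u>0$ on $\overline\Omega$.

\textbf{Step 1: $u$ is not constant on $\partial\Omega$.}
Otherwise $Du=-a\nu$ on $\partial\Omega$ for a constant $a>0$. At a singular pair, \eqref{eq:sing} then allows us to apply Lemma~\ref{lem:blow} to $u_1$ and to $u_n$. We obtain both
\[
u_{1n}(te_n)=-abJ(t)+O(1)\qquad\text{and}\qquad u_{n1}(te_n)=O(1),
\]
which is impossible.

\textbf{Step 2: choice of a singular pair.}
The function $|D_Tu|/(\alpha u)$ is continuous on the connected set $\partial\Omega$. It vanishes at a maximum point of $u|_{\partial\Omega}$, and by Step~1 it is not identically zero. So it takes a value in $(0,1)$. The set of unit tangent pairs $(y,\tau)$ with
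\[
u_\tau(y)<0,\qquad|D_Tu(y)|<\alpha u(y)
\]
is therefore open and nonempty, and it contains a singular pair. In the corresponding coordinates, with $D'u=(u_1,\dots,u_{n-1})$,
\begin{equation}\label{eq:choice}
u_1(0)<0,\qquad|D'u(0)|<u_n(0).
\end{equation}

\textbf{Step 3: a nonconvex superlevel set.}
Insert \eqref{eq:sing} into $\nu\cdot Du+\alpha u=0$. Since $u\in C^{1,1/2}(\overline\Omega)$, on $\partial\Omega$ we get
\[
u_n(x)=\alpha u(0)+(\alpha x+Lx)\cdot Du(0)+b\,u_1(0)\Psi(x_1)+O(|x|^{3/2}).
\]
By Lemma~\ref{lem:blow} and \eqref{eq:choice}, as $t\downarrow0$,
\[
u_{nn}(te_n)=b\,u_1(0)J(t)+O(1)\to-\infty,\qquad u_{in}(te_n)=O(1)\quad(i<n).
\]
At $te_n$, the vectors $\xi^i=e_i-(u_i/u_n)e_n$, $i<n$, are orthogonal to $Du$, and
\[
\sum_{i<n}u_{\xi^i\xi^i}=\Delta u-\Bigl(1-\frac{|D'u|^2}{u_n^2}\Bigr)u_{nn}-\frac2{u_n}\sum_{i<n}u_iu_{in}.
\]
By \eqref{eq:choice}, the right side tends to $+\infty$. Hence there are $x\in\Omega$ and $\xi$ with $u_\xi(x)=0$ and $u_{\xi\xi}(x)>0$. For small $s>0$, both values $u(x\pm s\xi)$ exceed $u(x)$, so some superlevel set of $u$ is not convex.

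The choice $\Phi_0=|x|^2-1$ gives domains close to the unit ball in $C^{2,\omega}$. For the density statement, consider any bounded convex domain, translated so as to contain $0$. Mollify its gauge function, subtract $1$, and add a small multiple of $|x|^2$. This gives an admissible $\Phi_0$ for which $\{\Phi_0<0\}$, and then $\Omega$, is as close to the given domain as we wish.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\mathcal F_k$ be the set of bounded convex domains on which $u^{E,\alpha}$ is quasiconcave for some $\alpha\in[1/k,k]$. We claim that $\mathcal F_k$ is closed. Let $\Omega_j\in\mathcal F_k$ converge to $\Omega$, with corresponding parameters $\alpha_j$. We may assume that $\alpha_j\to\alpha$. After dilation, the first eigenfunction of $\alpha_j\Omega_j$ with Robin parameter $1$ is quasiconcave. The convex domains $\alpha_j\Omega_j$ converge to $\alpha\Omega$, together with their volumes and perimeters. By \cite[Proposition~3.2]{ACH}, a subsequence of these normalized eigenfunctions converges locally uniformly to that of $\alpha\Omega$. Quasiconcavity passes to the limit, so $\Omega\in\mathcal F_k$.

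By Theorem~\ref{thm:C}, each $\mathcal F_k$ has empty interior. Taking the union over integers $k$ proves (i).

For (ii), take $\Omega=\{\Phi<0\}$ as in the proof of Theorem~\ref{thm:C}, so close to the unit ball that its principal curvatures lie in $(1-\eps/2,1+\eps/2)$. Mollifying $\Phi$ gives smooth convex domains which converge to $\Omega$ in $C^2$. Since $\Omega\notin\mathcal F_k$ and $\mathcal F_k$ is closed, they eventually have the required properties.
\end{proof}

\end{document}
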